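\documentclass[letterpaper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{\textbf{Brownian motion in a non-degenerate relativistic gas: a two-sided Einstein relation and the mean square displacement at all times}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean square displacement of a particle of mass $M$ in a J\"uttner gas of particles of mass $m\le M$ is bounded from both sides, at every time and temperature, using the linear Boltzmann equation without a Langevin or Fokker--Planck approximation. For contact scattering, the diffusion coefficient lies between the Einstein values given by the arithmetic and harmonic means of the friction. For a heavy particle and a class of cross sections that includes hard spheres, the displacement is obtained with relative error $O(\ep^2)$ and the diffusion coefficient with relative error $O(\ep^3)$, where $\ep=(mc^2+k_BT)/Mc^2$. The errors are uniform from the non-relativistic gas to the massless one.
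\end{abstract}

\section{Introduction}

Diffusion through a relativistically hot medium is a basic problem of kinetic theory \cite{CK,Groot}, with applications to heavy ion collisions and astrophysical plasmas \cite{DH}. Sandoval-Villalbazo, Aragon\'es-Mu\~noz and Garc\'ia-Perciante \cite{SAG} estimated the long-time mean square displacement of a heavy particle in a J\"uttner gas. They inserted the mean energy of a gas particle into the classical Langevin argument, leaving the friction as a free constant.

Later and parallel work has followed two routes. In the first, a stochastic equation or a model collision operator is postulated \cite{DMR,DH,Gav}. For a class of such diffusions, Angst and Franchi \cite{AF} proved a central limit theorem and found the diffusion constant. In the second, a Langevin or Fokker--Planck equation is derived approximately from a microscopic model \cite{DH2,CAK,Ply}. The closest work of this kind is that of Chac\'on-Acosta and Kremer \cite{CAK}, who obtained the leading friction coefficient of a heavy particle from the relativistic Boltzmann equation, without an error estimate. For the Boltzmann operator itself, the Chapman--Enskog method gives lower bounds on the diffusion coefficient \cite{CC,Groot}. In the non-relativistic case, Lods, Mouhot and Toscani \cite{LMT} obtained explicit estimates of it through a spectral gap.

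The present work keeps the full relativistic collision operator and proves three results which, to my knowledge, are new. The first is an upper bound on the diffusion coefficient $D$ that involves only the mean friction force $-\mu(p)\bv$, Eq.~(\ref{main1}). For contact scattering it gives
\[
\frac{k_BT}{\av{\mu}_\nu}\le D\le k_BT\Big\langle\frac1\mu\Big\rangle_\nu
\]
for all $M\ge m$ and all $T$, where $\nu$ is an explicit thermal weight. The second is a two-sided bound on the displacement at every time, Eq.~(\ref{main2}). The third is the exact leading error of the first Chapman--Enskog approximation for a heavy particle, with a remainder uniform in $z=k_BT/mc^2$, Eq.~(\ref{main3}). These results also show that the $z$-dependent factor multiplying Einstein's formula in Ref.~\cite{SAG} is absent.

Section two describes the collisions, computes the friction and proves a reflection property of the collision kernel. Section three derives the three results. Section four compares them with earlier formulas and states their limits.

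\section{Distribution functions and collisions}

We set $c=k_B=1$ and $\beta=1/T$, and assume $M>0$ and $0\le m\le M$. The Brownian particle has four-momentum $P=(E,\bp)$, velocity $\bv=\bp/E$ and four-velocity $(\Gamma,\bu)=P/M$. A gas particle has four-momentum $K=(\omega,\bk)$. Lengths of three-vectors are written $p,v,u,k$. The equilibrium distributions are
\begin{equation}
f(\bk)=\frac{n\,e^{-\beta\omega}}{Z_m},\qquad
\pi(d\bp)=\frac{e^{-\beta E}\,d^3p}{Z_M},\qquad Z_m=4\pi m^2TK_2(m/T),
\end{equation}
with $Z_0=8\pi T^3$. We write $\av{\cdot}$ for the average over $\pi$ and $\av{\cdot}_B$ for the average over $f/n$. Integration by parts gives $\av{p_1v_1}=T$, so
\begin{equation}
\nu(d\bp)=\frac{\bp\cdot\bv}{3T}\,\pi(d\bp)
\end{equation}
is a probability measure. Its averages are written $\av{\cdot}_\nu$.

Let $(y,\bg)$ be the four-momentum of the gas particle in the rest frame of the Brownian particle. The squared total mass is $s=M^2+m^2+2My$, the centre-of-mass momentum is $p_*=Mg/\sqrt s$, and the M\o ller velocity is $v_M=g/(\Gamma\omega)$. The momentum $\bp(t)$ is the stationary jump process of the linear Boltzmann equation \cite{CK}. Its generator is $-H$, where
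\begin{equation}
(H\varphi)(\bp)=\int d^3k\,f\,v_M\int d\sigma\,[\varphi(\bp)-\varphi(\bp')].
\end{equation}
The cross section depends on $s$ and on the centre-of-mass angle $\Theta$. We assume that, for some positive constants $\sigma_\pm$,
\begin{equation}
\frac{d\sigma}{d\Omega}\ \ge\ \frac{d\sigma_c}{d\Omega}:=\frac{\sigma_-(M+m)^2}{4\pi s},
\qquad \int d\sigma\le\sigma_+ .\label{hyp}
\end{equation}
Here $d\sigma_c$ describes \emph{contact scattering}, that is, a constant invariant amplitude. Its quantities carry the subscript $c$. Condition (\ref{hyp}) also holds for a constant cross section (hard spheres). It holds for the Klein--Nishina cross section, with $\sigma_+$ the Thomson value and $\sigma_-=3\sigma_+/4$.

The collision rate is at most $2n\sigma_+$. By detailed balance, $H$ is then a bounded self-adjoint operator on $L^2(\pi)$, and
\begin{equation}
\av{\varphi H\varphi}=\frac12\int\pi(d\bp)\int d^3k\,f\,v_M\int d\sigma\,[\varphi(\bp')-\varphi(\bp)]^2
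\ \ge\ \av{\varphi H_c\varphi}.\label{dir}
\end{equation}

\paragraph{The friction.}
Let $\sigma_t=\int(1-\cos\Theta)\,d\sigma$ and $Q=P+K$. Averaging over the azimuth in the centre-of-mass frame gives
\begin{equation}
\int d\sigma\,(P'-P)=\sigma_t\Big[\frac{Q\cdot P}{s}Q-P\Big]
=\frac{\sigma_t}{s}\big[(M^2+My)K-(m^2+My)P\big].\label{kick}
\end{equation}
The mean force is therefore $-H\bp=-\mu(p)\bv$, with
\begin{equation}
\mu(p)=\int\frac{f\,d^3k}{\omega}\Big[F_1-F_2\frac{\bk\cdot\bp}{p^2}\Big],\quad
F_1=\frac{Mg\sigma_t(m^2+My)}{s},\quad F_2=\frac{Mg\sigma_t(M^2+My)}{s}.\label{mulab}
\end{equation}

For contact scattering this friction is positive. In that case $F_2\propto g(M+y)/s^2$, so
\[
\frac{d\ln F_2}{dy}\ge\frac1y+\frac1{M+y}-\frac4{M+2y}\ge0 .
\]
Since $y$ decreases with $\bk\cdot\bp$, pairing $\bk$ with $-\bk$ shows that the $F_2$ term in Eq.~(\ref{mulab}) contributes a non-negative amount. Next, $s\le(M+m)^2(1+2y/M)$ and $m\le M$ give $F_1\ge\sigma_-gy/[4(1+2y/M)^2]$. We also have $\omega/2\Gamma\le y\le2\Gamma\omega$ and $g\ge k_\perp$, where $k_\perp$ is the length of the part of $\bk$ orthogonal to $\bp$. Hence
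\begin{equation}
\mu_c(p)\ge\frac{n\sigma_-}{8\Gamma^3}\Big\langle\frac{k_\perp}{(1+4\omega/M)^2}\Big\rangle_B>0.\label{mupos}
\end{equation}

A second expression for $\mu$ follows in the rest frame of the particle, where $\omega=\Gamma y+\bu\cdot\bg$ and $d^3k/\omega=d^3g/y$. In that frame the collision rate is the one for $\bp=0$, multiplied by $\Lambda$, and a kick $(\Delta^0,\bD)$ changes $\bp$ by $\bp'-\bp$, where
\begin{equation}
\Lambda=\Gamma^{-1}e^{-\beta(\Gamma-1)y-\beta\bu\cdot\bg},\qquad
\bp'-\bp=\bD+(\Gamma-1)\bD_\parallel+\bu\,\Delta^0.\label{rest}
\end{equation}
By Eq.~(\ref{kick}), $\int d\sigma\,(\Delta^0,\bD)=(M\sigma_t/s)\big(g^2,(M+y)\bg\big)$. Put $a=\beta ug$, $i_0(a)=\sinh a/a$ and $i_1=i_0'$. Averaging over the direction of $\bg$ gives
\begin{equation}
\mu(p)=\frac{n\beta}{3}\Big\langle\frac{\sigma_tg^3}{y}\,S\Big\rangle_B,\qquad
S=\frac{M^2}{s}e^{-\beta(\Gamma-1)y}\Big[\Gamma\Big(1+\frac yM\Big)\frac{3i_1(a)}{a}-\frac{3T}{M}i_0(a)\Big].\label{murest}
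\end{equation}
Here, and whenever $(y,\bg)$ appears in $\av{\cdot}_B$, it has the J\"uttner law of a gas at rest.

The mean $\bar\mu=\av{\mu}_\nu=\av{p_1Hp_1}/T$ reduces to one integral. In Eq.~(\ref{dir}), the measure $v_M\,d^3p\,d^3k$ becomes $4\pi p_*^2\,d^4Q$. At fixed $Q$, the orientation average of $\int d\sigma\,|\bp'-\bp|^2$ is $2p_*^2\sigma_t(1+|\mathbf Q|^2/3s)$. Integrating over the mass shell of $Q$, with $W=\sqrt s$, we obtain
\begin{equation}
\bar\mu=\frac{16\pi^2n}{3TZ_mZ_M}\int_{M+m}^\infty dW\,W^3p_*^4\,\sigma_t
\Big[\frac{K_1(\beta W)}{\beta W}+\frac{K_2(\beta W)}{(\beta W)^2}\Big].\label{mubar}
\end{equation}
The quantity $D_1=T/\bar\mu$ is the first Chapman--Enskog approximation to the diffusion coefficient.

\paragraph{A reflection property.}
Let $q=|\bp'-\bp|$, $q_0=E'-E$ and $\tau=q^2-q_0^2$. The transition rate for contact scattering follows from a standard reduction (cf.~\cite{Groot}). Since $d^3p'd^3k'\,\delta^4(P'+K'-Q)/(E'\omega')=(p_*/\sqrt s)\,d\Omega$, the rate density for $\bp\to\bp'$ is
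\[
\frac{\sigma_-(M+m)^2}{4\pi EE'}\int\frac{f\,d^3k}{\omega\omega'}\,\delta(\omega-\omega'-q_0)
=\frac{\sigma_-(M+m)^2}{2EE'q}\int_{\omega_0}^\infty f\,d\omega .
\]
The delta function fixes the angle between $\bk$ and $\bp'-\bp$. This angle exists when $(\omega q_0+\tau/2)^2\le(\omega^2-m^2)q^2$, which gives $\omega_0=(q_0+\sqrt R)/2$ with $R$ defined below. Multiplying by the density of $\pi$, we get the symmetric kernel
\begin{equation}
J(\bp,\bp')=\text{const}\cdot\frac{e^{-\beta(E+E'+\sqrt R)/2}}{EE'\sqrt{\tau+q_0^2}},\qquad
R(\tau)=(\tau+q_0^2)\Big(1+\frac{4m^2}{\tau}\Big).
\end{equation}

Suppose that $\bp\cdot\bp'\ge0$. Replacing $\bp'$ by $-\bp'$ leaves $q_0$ unchanged and turns $\tau=2(EE'-M^2-\bp\cdot\bp')$ into $\tilde\tau=2(EE'-M^2+\bp\cdot\bp')\ge\tau$. Moreover,
\[
\tau\tilde\tau\ge4\big[(EE'-M^2)^2-p^2p'^2\big]=4M^2q_0^2 .
\]
Because $m\le M$, it follows that
\[
R(\tilde\tau)-R(\tau)=(\tilde\tau-\tau)\Big(1-\frac{4m^2q_0^2}{\tau\tilde\tau}\Big)\ge0 .
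\]
We have thus shown that, almost everywhere and at every temperature,
\begin{equation}
J(\bp,\bp')\ge J(\bp,-\bp')\qquad\text{if }\bp\cdot\bp'\ge0.\label{refl}
\end{equation}

\section{A kinetic approach to relativistic Brownian motion}

\paragraph{The diffusion coefficient.}
Let $\mathcal A\subset L^2(\pi)$ be the closed subspace of functions $\varphi=A(p)\,p_1$. It contains $v_1$, and rotational symmetry makes it invariant under $H$. We use the identity underlying ground state representations of non-local forms \cite{FS},
\[
(Ap_1-A'p_1')^2=(p_1-p_1')(A^2p_1-A'^2p_1')+p_1p_1'(A-A')^2,
\]
where $A'=A(p')$. For bounded $A$, integration against $J/2$ and the relation $H_cp_1=\mu_cp_1/E$ give
\[
\av{\varphi H_c\varphi}=\Big\langle\frac{\mu_c}{E}\varphi^2\Big\rangle
+\frac16\iint J(\bp,\bp')\,\bp\cdot\bp'\,(A-A')^2\,d^3p\,d^3p' .
\]
Pair $\bp'$ with $-\bp'$ in the last integral. By Eq.~(\ref{refl}), it is non-negative. (Such pairing is familiar for odd functions of stable processes \cite{BK}.) Truncating a general $A$ and using Eq.~(\ref{dir}), we obtain the Hardy inequality
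\begin{equation}
\av{\varphi H\varphi}\ge\Big\langle\frac{\mu_c}{E}\varphi^2\Big\rangle,\qquad\varphi\in\mathcal A.\label{hardy}
\end{equation}
In particular, $H$ has no kernel in $\mathcal A$. Maximizing pointwise gives the dual form
\begin{equation}
\|\varphi\|_{-1}^2:=\av{\varphi H^{-1}\varphi}=\sup_{\psi\in\mathcal A}\big(2\av{\varphi\psi}-\av{\psi H\psi}\big)
\le\Big\langle\frac{E\varphi^2}{\mu_c}\Big\rangle.\label{dual}
\end{equation}

Let $\rho$ be the spectral measure of $v_1$ for $H$, of total mass $V=\av{v_1^2}$. The displacement $\mathbf r(t)=\int_0^t\bv\,dt'$ satisfies
\begin{equation}
\av{r^2(t)}=6\int_0^t(t-t')\av{v_1e^{-t'H}v_1}\,dt'=6t\int G(\lambda t)\frac{d\rho(\lambda)}{\lambda},
\qquad G(\ell)=1-\frac{1-e^{-\ell}}{\ell}.\label{msd}
\end{equation}
By monotone convergence, $D=\lim_{t\to\infty}\av{r^2}/6t=\|v_1\|_{-1}^2$. Now define
\[
\chi=v_1-\frac{Hp_1}{\bar\mu}=\Big(1-\frac{\mu}{\bar\mu}\Big)v_1 .
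\]
Since $\av{\chi p_1}=0$, the terms $\chi$ and $Hp_1/\bar\mu$ are orthogonal for the norm $\|\cdot\|_{-1}$. Thus
\begin{equation}
D=D_1+\|\chi\|_{-1}^2.\label{exact}
\end{equation}
Applying Eq.~(\ref{dual}) yields the first result. \emph{For every $m\le M$, every $T$ and every cross section satisfying (\ref{hyp}),}
\begin{equation}
\boxed{\ \frac{T}{\bar\mu}\le D\le\frac{T}{\bar\mu}+T\Big\langle\frac{(1-\mu/\bar\mu)^2}{\mu_c}\Big\rangle_\nu .\ }\label{main1}
\end{equation}
The right side is finite, by Eq.~(\ref{mupos}) and the polynomial growth of Eq.~(\ref{mulab}). For contact scattering $\mu=\mu_c$, and expanding the square gives
\begin{equation}
\frac{T}{\av{\mu}_\nu}\le D\le T\Big\langle\frac1\mu\Big\rangle_\nu .\label{einstein}
\end{equation}

\paragraph{The displacement at finite times.}
We compare $\av{r^2}$ with the Ornstein--F\"urth function \cite{UO},
\begin{equation}
\mathcal F_D(t)=6Dt\,G(Vt/D)=6D\Big[t-\frac DV\big(1-e^{-Vt/D}\big)\Big].
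\end{equation}
The measure $d\hat\rho=d\rho/(\lambda D)$ is a probability measure with mean $\bar\lambda=V/D$. Put $w=\lambda/\bar\lambda$. Since $G(\ell)=\int_0^1(1-e^{-\ell t'})\,dt'$, the function $G(w\bar\lambda t)$ is a mixture of the functions $G_b(w)=1-e^{-bw}$ with $b>0$. These satisfy
\begin{equation}
0\le G_b(1)+G_b'(1)(w-1)-G_b(w)\le G_b(1)\,\frac{(w-1)^2}{w+1},\qquad w\ge0.\label{elem}
\end{equation}

The left inequality is concavity. For the right one, let $\ell=b(w-1)$ and
\[
\Phi(\ell)=\frac{e^{-\ell}-1+\ell}{\ell^2}=\int_0^1(1-t')e^{-\ell t'}\,dt' .
\]
We must show that $b(\ell+2b)\Phi(\ell)\le e^b-1$. If $w\ge1$, then $(1+\ell)\Phi\le1$ and $0\le\Phi\le1/2$. The left side is therefore at most $\max(b,\,b/2+b^2)$, which is at most $b+b^2/2+b^3/6$. If $w\le1$, convexity gives $\Phi(\ell)\le w/2+(1-w)\Phi(-b)$, so the left side is at most
\[
\tfrac12w(1+w)b^2+(1-w^2)(e^b-1-b).
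\]
Using $e^b-1-b\ge b^2/2+b^3/6$, the claim reduces to $wb/2\le1+(wb)^2/6$, which always holds. This proves Eq.~(\ref{elem}).

On integrating Eq.~(\ref{elem}) over $b$ and $\hat\rho$, the linear term vanishes, and
\begin{equation}
0\le1-\frac{\av{r^2(t)}}{\mathcal F_D(t)}\le\int\frac{(w-1)^2}{w+1}\,d\hat\rho
=2-\frac4D\av{v_1(\bar\lambda+H)^{-1}v_1}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\frac1D\av{v_1(\bar\lambda+H)^{-1}v_1}\ge\frac{\av{v_1p_1}^2}{D\av{p_1(\bar\lambda+H)p_1}}
=\frac{1}{V\av{p_1^2}/T^2+D/D_1}.
\]
Finally, $V=T\av{1/E}_\nu$ and $\av{p_1^2}=T\av{E}_\nu$. This gives the second result. \emph{Under the same hypotheses, for every $t>0$,}
\begin{equation}
\boxed{\ \frac{2-\eta}{2+\eta}\le\frac{\av{r^2(t)}}{\mathcal F_D(t)}\le1,\qquad
\eta=\big(\av{\Gamma}_\nu\av{\Gamma^{-1}}_\nu-1\big)+\Big(\frac{D}{D_1}-1\Big).\ }\label{main2}
\end{equation}
The function $\mathcal F_D$ increases with $D$. Equations (\ref{main1}) and (\ref{main2}) therefore enclose $\av{r^2(t)}$ between explicit integrals.

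\paragraph{Friction on a heavy particle.}
We now evaluate these bounds in the regime of Ref.~\cite{SAG}. Define
\[
\kappa=m+T,\qquad\ep=\kappa/M,\qquad k_0=\sqrt{\kappa T},\qquad x=\beta(E-M),
\]
so that $\Gamma=1+xT/M\le1+\ep x$. From here on, $\ep$ is sufficiently small. All constants, including the smallness threshold, depend only on $\sigma_+/\sigma_-$. In particular, they do not depend on $z\in(0,\infty]$. The symbol $O_x(\ep^j)$ denotes a quantity bounded by $C\ep^j(1+x)^N$ for all $\bp$.

Write the energy of a gas particle as $y=m+T\zeta$. The density of $\zeta$ is proportional to $gy\,e^{-\zeta}$. It is at most $C(1+\zeta)^2e^{-\zeta}$, and it is bounded below on $[1,2]$. On that interval $g$ is comparable to $k_0$ and $y$ to $\kappa$. For all $\zeta$,
\begin{equation}
y\le\kappa(1+\zeta),\qquad g\le k_0(1+\zeta),\qquad g/y\le2(1+\zeta)k_0/\kappa .\label{scales}
\end{equation}
(For the last bound, use $g^2/y^2\le2T\zeta/m$ if $m\ge T$, and $g/y\le1$ otherwise.) Consequently
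\begin{equation}
\mu_0=\frac{n\beta}{3}\Big\langle\frac{\sigma_tg^3}{y}\Big\rangle_B\label{mu0}
\end{equation}
is comparable to $n\sigma_-k_0$, and Eq.~(\ref{mupos}) becomes
\begin{equation}
1/\mu_c\le C\,\Gamma^3/\mu_0.\label{mulow}
\end{equation}

Let an overline denote the average under $\av{\cdot}_B$ with weight $\sigma_tg^3/y$, and set
\begin{equation}
\alpha=1-\beta\overline y+\tfrac15\beta^2\,\overline{g^2}.
\end{equation}
By Eq.~(\ref{scales}), $\alpha T/M=O(\ep)$. Let $\mathcal M_j=\int d^3k\,f\,v_M\int d\sigma\,(\bp'-\bp)^{\otimes j}$ be the jump moments. We shall prove that
\begin{align}
\mu/\mu_0&=1-\frac{\overline y+3T}{M}+\frac{\alpha T}{M}\,x+O_x(\ep^2),\label{muexp}\\
\mathcal M_2&=2T\mu_0\,[\,\mathbb I+O_x(\ep)],\qquad
\mathcal M_3=T\mu_0k_0\,O_x(\ep^{1/2}).\label{mom}
\end{align}

Suppose first that $\ep x\le1/10$. Then
\[
a^2=\frac{g^2x}{MT}\Big(2+\frac{xT}{M}\Big)\le\ep x(2+\ep x)(1+\zeta)^2,
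\]
so $a\le(1+\zeta)/2$. Every Taylor remainder below is thus bounded by the indicated power of $\ep$ times $C(1+x)^N(1+\zeta)^Ne^{\zeta/2}$. This is integrable over $\zeta$, uniformly in $z$. Inserting $3i_1(a)/a=1+a^2/10+O(a^4e^a)$ and $i_0(a)=1+O(a^2e^a)$ in Eq.~(\ref{murest}) gives
\[
S=1-\frac{y+3T}{M}+\frac{xT}{M}\Big(1-\beta y+\frac{\beta^2g^2}{5}\Big)+O(\ep^2),
\]
which proves Eq.~(\ref{muexp}) in this region.

For the moments we use Eq.~(\ref{rest}). A particle at rest can only gain energy, so $|\bD|\le2g$. Also $0\le\Delta^0\le|\bD|^2/2M$. Hence $\bp'-\bp=\bD+O(\ep)|\bD|$, while $\Lambda=1-\beta\bu\cdot\bg+O(\ep)$ with $\beta\bu\cdot\bg=O(\ep^{1/2})$. At $\bp=0$, the $j$-th absolute moment is at most $C\mu_0k_0^j/\kappa$, even when the remainder factors in $\zeta$ are included. The collision rate at $\bp=0$ is also invariant under $(\bg,\bD)\to(-\bg,-\bD)$. This symmetry cancels the leading term of $\mathcal M_3$ and the term $\beta\bu\cdot\bg$ in $\mathcal M_2$.

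What remains of $\mathcal M_2$ is its isotropic value at $\bp=0$. There $|\bD|^2=\tau+\tau^2/4M^2$ with $\tau=2p_*^2(1-\cos\Theta)$, so that value is
\[
\frac{2n}{3}\Big\langle\frac{\sigma_tg^3}{y}\Big\rangle_B[1+O(\ep)]\,\mathbb I=2T\mu_0[1+O(\ep)]\,\mathbb I .
\]
This proves Eq.~(\ref{mom}) in the same region.

Suppose next that $\ep x>1/10$. Here any quantity that is $O_x(1)$ is also $O_x(\ep^2)$, so rough bounds suffice. We work in the gas frame, with $\zeta=\beta(\omega-m)$. From $v_M\le k/\omega+v$, $v^2\le2xT/M$ and Eq.~(\ref{scales}),
\[
v_M\le C\frac{k_0}{\kappa}(1+\zeta)(1+\ep x),\qquad
|\bp'-\bp|\le4\Gamma g=4\Gamma^2\omega v_M\le Ck_0(1+\zeta)^2(1+\ep x)^3 .
\]
Thus $\mathcal M_j=(\mu_0k_0^j/\kappa)\,O_x(1)$, which gives Eq.~(\ref{mom}). Moreover $v^2\ge xT/E\ge T/(11\kappa)$, so $|\mu|=|\mathcal M_1|/v=\mu_0\,O_x(1)$, which gives Eq.~(\ref{muexp}). Both estimates are now proved for all $\bp$.

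\paragraph{Displacement of a heavy particle.}
Under $\nu$, the density of $x$ is proportional to $[x(2+xT/M)]^{3/2}e^{-x}$. Under $\pi$, it is proportional to $[x(2+xT/M)]^{1/2}\,\Gamma e^{-x}$. All moments of $x$ are therefore bounded, and they differ by $O(\ep)$ from their Maxwellian values. In particular $\av{x}_\nu=5/2+O(\ep)$, and Eq.~(\ref{muexp}) gives
\begin{equation}
\frac{\bar\mu}{\mu_0}=1+\frac{5\alpha T-2\overline y-6T}{2M}+O(\ep^2).\label{mubarexp}
\end{equation}

Introduce $\boldsymbol\xi=\bp/\sqrt{MT}$ and the Hermite polynomial $h=(\xi^2-5)\xi_1\in\mathcal A$, for which $\av{h^2}=10+O(\ep)$. Since $\xi^2=2x+O_x(\ep)$, Eqs.~(\ref{muexp}) and (\ref{mubarexp}) imply
\begin{equation}
\chi=\sqrt{T/M}\,\Big[-\frac{\alpha T}{2M}\,h+O_x(\ep^2)\Big].
\end{equation}
The Taylor series of $h$ ends at third order, so $Hh$ is determined by $\mathcal M_1=-\mu\bv$, $\mathcal M_2$ and $\mathcal M_3$. Using $k_0^2=\ep MT$, we find
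\begin{equation}
Hh=\frac{\mu_0}{M}\big[(\boldsymbol\xi\cdot\nabla_\xi-\nabla_\xi^2)h+O_x(\ep)\big]
=\frac{3\mu_0}{M}\,[h+O_x(\ep)].
\end{equation}
Choose $\psi=-(\alpha T/6\mu_0)\sqrt{T/M}\,h$. Then $\chi-H\psi=\sqrt{T/M}\,O_x(\ep^2)$, and Eqs.~(\ref{dual}) and (\ref{mulow}) give
\[
\|\chi-H\psi\|_{-1}\le C\ep^2\sqrt{T/\mu_0}.
\]
On the other hand,
\[
\|H\psi\|_{-1}^2=\av{\psi H\psi}=\frac{T}{\mu_0}\,\frac56\Big(\frac{\alpha T}{M}\Big)^2[1+O(\ep)].
\]
The triangle inequality now determines $\|\chi\|_{-1}^2$ in Eq.~(\ref{exact}) up to $O(\ep^3)\,T/\mu_0$.

In Eq.~(\ref{main2}), $\av{\Gamma}_\nu\av{\Gamma^{-1}}_\nu-1$ is at most the $\nu$-variance of $\Gamma$, so $\eta=O(\ep^2)$. Also $1\le\mathcal F_D/\mathcal F_{D_1}\le D/D_1$, because $G$ is increasing. We arrive at the third result. \emph{As $\ep\to0$, uniformly in $z\in(0,\infty]$ and $t>0$,}
\begin{equation}
\boxed{\ D=D_1\Big[1+\frac56\Big(\frac{\alpha T}{M}\Big)^2+O(\ep^3)\Big],\qquad
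\av{r^2(t)}=\mathcal F_{D_1}(t)\,\big[1+O(\ep^2)\big],\ }\label{main3}
\end{equation}
\emph{where $D_1=T/\bar\mu$ is given by Eq.~(\ref{mubar}).}

For a constant total cross section $\sigma$ with isotropic scattering, the overline has weight $g^4e^{-\beta y}dy$. Integration by parts gives $\beta\overline{g^2}=6\overline y$, so $\alpha=1+\beta\overline y/5$. The remaining integrals are elementary:
\begin{equation}
\mu_0=\frac83\,n\sigma T\,\frac{(1+3z+3z^2)\,e^{-1/z}}{K_2(1/z)},\qquad
\overline y=m\,\frac{1+6z+15z^2+15z^3}{1+3z+3z^2}.
\end{equation}
Equations (\ref{mubarexp}) and (\ref{main3}) then read
\begin{equation}
D_1=\frac{T}{\mu_0}\Big[1+\frac{T+\overline y}{2M}+O(\ep^2)\Big],\qquad
\frac{D}{D_1}=1+\frac{(5T+\overline y)^2}{30M^2}+O(\ep^3).\label{hs}
\end{equation}
This shows that the order $\ep^2$ of the error of $D_1$ cannot be improved.

The coefficient $\mu_0/M$ agrees with the one found in Ref.~\cite{CAK}. For $z\to0$, the two corrections in Eq.~(\ref{hs}) become $m/2M$ and $m^2/30M^2$, in agreement with the first and second Chapman--Enskog approximations for classical hard spheres \cite{CC}. For a massless gas, $\mu_0=4n\sigma T$ and the corrections are $3T/M$ and $10T^2/3M^2$.

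\section{Final remarks}

After subtraction of the rest energy, the formula of Ref.~\cite{SAG} is
\[
\av{r^2}=\frac{6Tt}{\mu}\Big[1+\frac{1}{3z}\Big(\frac{K_1(1/z)}{K_2(1/z)}-1\Big)\Big].
\]
The bracket grows from $1/2$ to $1$ as the gas becomes relativistic. Equations (\ref{mubarexp}) and (\ref{main3}) give instead $D=(T/\mu_0)[1+O(\ep)]$ for every $z$. The reason is that the energy entering Langevin's argument is $\av{\bp\cdot\bv}=3T$, which belongs to the Brownian particle. At leading order the relativistic character of the gas enters only through $\mu_0$, as the approximate theories \cite{CAK,Ply} indicate. Equation (\ref{main3}) proves this for the Boltzmann dynamics and gives the corrections.

Equations (\ref{main1}) and (\ref{main2}) need no small parameter. They remain valid for $T\gtrsim M$ and for $m=M$, where the perturbative derivations of a Langevin equation do not apply, although the lower bound in Eq.~(\ref{main2}) is informative only when $\eta<2$. The process is also reversible and, since $J>0$ almost everywhere, ergodic. As $\|v_1\|_{-1}$ is finite, the theorem of Kipnis and Varadhan \cite{KV} shows that $\mathbf r(Lt)/\sqrt L$ converges in law, as $L\to\infty$, to Brownian motion with diffusion coefficient $D$.

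The linear Boltzmann equation, appropriate to a dilute gas, has been taken as the starting point and has not been derived from a many-body dynamics. The harmonic mean bound (\ref{einstein}) is proved for contact scattering, and the other cross sections are covered by Eq.~(\ref{main1}). The latter step is a comparison of quadratic forms in the spirit of Ref.~\cite{LMT}. Particles lighter than the gas particles, and cross sections violating (\ref{hyp}) such as the Coulomb one, are not treated.

\begin{thebibliography}{99}
\bibitem{CK} C. Cercignani and G. M. Kremer, \emph{The Relativistic Boltzmann Equation: Theory and Applications} (Birkh\"auser, 2002).
\bibitem{Groot} S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert, \emph{Relativistic Kinetic Theory} (North-Holland, 1980).
\bibitem{DH} J. Dunkel and P. H\"anggi, Phys. Rep. \textbf{471}, 1 (2009).
\bibitem{SAG} A. Sandoval-Villalbazo, A. Aragon\'es-Mu\~noz and A. L. Garc\'ia-Perciante, arXiv:0802.1023.
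\bibitem{DMR} F. Debbasch, K. Mallick and J. P. Rivet, J. Stat. Phys. \textbf{88}, 945 (1997).
\bibitem{Gav} L. Gavassino, \emph{Exact interpolation between Fick and Cattaneo diffusion in relativistic kinetic theory}, arXiv:2604.00984.
\bibitem{AF} J. Angst and J. Franchi, \emph{Central limit theorem for a class of relativistic diffusions}, arXiv:math/0702481.
\bibitem{DH2} J. Dunkel and P. H\"anggi, \emph{Relativistic Brownian motion: from a microscopic binary collision model to the Langevin equation}, arXiv:cond-mat/0607082.
\bibitem{CAK} G. Chac\'on-Acosta and G. M. Kremer, Phys. Rev. E \textbf{76}, 021201 (2007), arXiv:0707.1932.
\bibitem{Ply} A. V. Plyukhin, \emph{Quasirelativistic Langevin equation}, arXiv:1310.6981.
\bibitem{CC} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, 1970).
\bibitem{LMT} B. Lods, C. Mouhot and G. Toscani, Kinet. Relat. Models \textbf{1}, 223 (2008), arXiv:0801.4240.
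\bibitem{FS} R. L. Frank and R. Seiringer, J. Funct. Anal. \textbf{255}, 3407 (2008).
\bibitem{BK} R. Ba\~nuelos and T. Kulczycki, J. Funct. Anal. \textbf{211}, 355 (2004).
\bibitem{UO} G. E. Uhlenbeck and L. S. Ornstein, Phys. Rev. \textbf{36}, 823 (1930).
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986).
\end{thebibliography}

\end{document}
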